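# Phase portraits at infinity of planar polynomial systems of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlomiuk and Vulpe classified the 40 phase portraits of quadratic systems near infinity. We study the same problem in every degree $n$. We classify the singular points of each multiplicity along an invariant line. This gives a computable integer invariant $\sigma$ of a portrait at infinity. A portrait of degree $n$ satisfies $\sigma\le n+1$ and $\sigma\equiv n+1 \pmod 2$. We prove the converse under explicit hypotheses, which hold for all but a vanishing proportion of portraits. Consequently the number of portraits of degree $n$ is asymptotic to $\rho^{n+3}/(4(\rho^2-1)n)$ for a computable constant $9<\rho<11$.

## 1. Introduction

A *system of degree $n$* is a real system $\dot x=p$, $\dot y=q$ with
$$\max(\deg p,\deg q)=n,\qquad \gcd(p,q)=1,\qquad yp_n-xq_n\not\equiv0,$$
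where $p_n,q_n$ are the parts of degree $n$. For $n=2$ this is the class $\mathbf{QS}_{\rm ess}$ of [SV].

### Known results

Schlomiuk and Vulpe [SV], building on [RK] and [NV], classified the 40 quadratic portraits at infinity by integer invariants and by comitants. Artés, Llibre, Schlomiuk and Vulpe refined this to geometric equivalence [A1]. Including finite singular points, they obtained 208 topological configurations [A2].

In higher degree the known classifications concern special families:

- bounded cubic systems [CL] and chordal cubic systems [CaL];
- systems that are structurally stable at infinity [LPR];
- Liénard systems [DH].

There are also bounds on numbers of separatrices [SS], upper bounds on the number of global portraits [F], and criteria for the portrait at infinity to be determined by a principal part [DOP]. To my knowledge, neither a degree criterion allowing arbitrarily degenerate singular points nor the growth rate of the number of portraits was known.

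### Words, types and schemes

Take a singular point on the boundary of the Poincaré disc. Cross its half-neighbourhood in the positive direction of the equator.

- Write $S$ for each separatrix of a hyperbolic sector, except those on the equator.
- Write $N$ for each maximal parabolic sector. We deal with germs, so an elliptic sector is always flanked by parabolic ones, and these are counted.

The resulting word $W$, possibly empty, is *reduced*: it has no factor $NSN$. It determines the sectors, since in $SWS$ each factor $SS$ is a hyperbolic sector and each factor $NN$ an elliptic one. Words are always taken modulo the relation $NSN=N$, and each class has one reduced representative.

A pair of opposite singular points has a **type** $(U,V)$, consisting of their two words. Six types are called *elementary*:

- the *node* $(N,N)$ and the *saddle* $(S,S)$;
- the *saddle-nodes* $(N,S)$ and $(S,N)$;
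- the *tangent saddle-nodes* $(NS,NS)$ and $(SN,SN)$.

A system with $m$ pairs of singular points at infinity has a **scheme**. This is the cyclic sequence $(U_1,\dots,U_m,V_1,\dots,V_m)$ up to rotation and reflection, where a reflection also reverses each word. The scheme records all sectors and their order along the equator, which are the data that distinguish the portraits in [SV]. We take it as the definition of the portrait at infinity. In particular, we do not distinguish a centre from a focus at infinity.

An abstract scheme is any such sequence in which the lengths of $U_i$ and $V_i$ have the same parity for each $i$.

**Definition.** The *admissible* triples $(U,V;s)$, and among them the *marked* ones, are generated by the following rules. We call $s$ the *weight*.

* **(G0)** The triples $(\varnothing,\varnothing;0)$, $(N,N;1)$, $(N,S;1)$, $(S,N;1)$ are admissible. The triples $(S,S;1)$ and $(\varnothing,\varnothing;2)$ are marked.
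* **(G1)** Exchanging the words, or reversing either one, preserves both properties.
* **(G2)** If $(U,V;s)$ and $(U',V';s')$ are admissible, so are the *product* $(UU',VV';s+s')$ and the *fold* $(U'UV',V;s+2s')$. These are marked if at least one input is marked.
* **(G3)** Let $(U_j,V_j;s_j)$, $0\le j\le k$, be marked, where $k\ge0$. Then
$$\Big(NU_0NU_1N\cdots U_kN,\ NV_0NV_1N\cdots V_kN;\ s_0+\sum_{j\ge1}(s_j-1)\Big)$$
is admissible (the *straight* case). So is every triple obtained as follows (the *folded* case). Start from $(NU_0N,NV_0N;s_0)$. For each $j\ge1$, replace one of the two current words $W$ by $NU_jWV_jN$ and add $2(s_j-1)$ to the weight.

The weight has the parity of the lengths of both words. A product with $(\varnothing,\varnothing;2)$ is called *padding*, and its result is marked. Products and folds of letters, followed by padding, give the following fact.

$(*)$ If the lengths of $U$ and $V$ are at most $s$ and congruent to $s$ modulo 2, then $(U,V;s)$ is admissible.

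Let $\mu(U,V)$ be the least $s\ge1$ for which $(U,V;s)$ is admissible. It is computable, because no rule lowers the weight and there are finitely many triples of each weight (Lemma 9). For a scheme $\Pi$ put
$$\sigma=\sum_{i=1}^m\mu(U_i,V_i),\qquad M=\max_i\mu(U_i,V_i).$$

### New results

**Theorem 1 (local classification).** Let $s\ge1$. Consider real analytic germs $C\partial_u+zP\partial_z$ with $C,P$ coprime and $\operatorname{ord}_uC(u,0)=s$. Such a germ with words $U$ in $z>0$ and $V$ in $z<0$ exists if and only if $(U,V;s)$ is admissible.

At infinity, $s$ is the multiplicity $I_w(C,Z)$ of [SV].

**Theorem 2 (global classification).** Let $\Pi$ be an abstract scheme and $n\ge1$.

(a) If $\Pi$ occurs in degree $n$, then
$$\sigma\le n+1,\qquad \sigma\equiv n+1\pmod 2.\tag{1}$$

(b) Assume (1), $m\ge1$, and $m+(n+1-\sigma)>24M^3$. The last inequality holds whenever $n\ge24M^4$. Then $\Pi$ occurs in degree $n$ in each of these cases:

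- $\sigma<n+1$;
- $\Pi$ has a node and a saddle;
- $\Pi$ has a tangent saddle-node.

(c) Suppose all types in $\Pi$ are elementary. Then, for every $n$, $\Pi$ occurs in degree $n$ if and only if (1) holds and, when $\sigma=n+1$, $\Pi$ has a node or a tangent saddle-node.

Thus every abstract scheme occurs in some degree. If $m>24M^3$, its least degree is $\sigma-1$ or $\sigma+1$. For $n=2$ and $m=3$, parts (a) and (c) give exactly Figures 1–7 of [SV].

**Theorem 3 (enumeration).** Among the schemes satisfying (1), the proportion that do not occur in degree $n$ is $O(\exp(-\delta n^{1/4}))$ for some $\delta>0$. The number $T(n)$ of schemes that occur in degree $n$ satisfies
$$T(n)\sim\frac{\rho^{\,n+3}}{4(\rho^2-1)\,n},\qquad\text{where}\quad \sum_{(U,V)}\rho^{-\mu(U,V)}=1 .$$
Moreover $9<\rho<11$.

Theorem 2 leaves a vanishing proportion of schemes undecided. In particular it does not give the exact value of $T(3)$. We do not give conditions in terms of comitants.

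The proofs use the index of Camacho and Sad [CS]. Rule (G2) is in the spirit of Ghys's description of real curve germs [G]. The construction in §5 is related to logarithmic models [BM] and to Lins Neto's gluing of singularities [LN].

## 2. Germs and blow-ups

Put $L=\{z=0\}$. A *germ* is a form
$$\omega=C\frac{dz}z-P\,du=\sum_{k\ge0}z^k\Big(C_k(u)\frac{dz}z-P_k(u)\,du\Big)$$
with $C,P$ real analytic and coprime. The pair $(C_k,P_k)$ is its *level $k$*.

If $C_0\not\equiv0$, then $L$ is invariant, and we call the germ *invariant*. Its *multiplicity* and *index* are
$$s=\operatorname{ord}C_0,\qquad c=\operatorname{Res}_0\frac{P_0}{C_0}\,du .$$
Its type consists of the words of $C\partial_u+zP\partial_z$ in $z>0$ and $z<0$, both read with $u$ increasing. A regular point has $s=0$ and type $(\varnothing,\varnothing)$.

If $C_0\equiv0$, the germ is *non-invariant*, and its multiplicity is $s=1+\operatorname{ord}P_0$.

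**Reading rule.** Perform some real blow-ups, and cut the surface along the total transform $E$ of $L$. The word of a half-plane is the product of the following contributions, taken along its boundary.

- A smooth point of $E$ on an invariant component contributes the word of its germ on the relevant side.
- A quadrant at an elementary singular corner contributes $\varnothing$ if it is hyperbolic and $N$ if it is parabolic.
- An arc of a non-invariant component contributes $NW_1N\cdots W_kN$. Here the $W_j$ are the words of its singular and tangency points.

For the last item we make a definition. A non-invariant germ *has type* $(U,V)$ if a full reduction of it reads $NUN$ and $NVN$, the outer letters coming from the two arcs of $L$. Only these products matter. A transverse regular point has multiplicity 1 and type $(S,S)$.

For a full reduction, the reading rule is the standard way of recovering sectors from blow-ups [DLA, Ch. 3]. Between consecutive letters the orbits run along the boundary. So $SS$ bounds a hyperbolic sector, $NN$ gives an elliptic one, and the orbits belonging to $NSN$ form one parabolic sector. The general case follows by reducing the remaining points.

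We use Seidenberg's theorem [Se] in its usual form relative to a divisor. After finitely many blow-ups, every singular point has a nonzero eigenvalue, and the foliation is regular and transverse along the non-invariant components of $E$. Further blow-ups preserve this state.

## 3. Every germ is admissible

**Proposition 4.** A germ of multiplicity $s$ has a type $(U,V)$ such that $(U,V;s)$ is admissible. The triple can be taken marked if the germ is non-invariant or has negative index.

*Proof.* We use induction on the number of blow-ups required by Seidenberg's theorem. If none is required, there are four cases.

- A regular invariant germ gives $(\varnothing,\varnothing;0)$.
- A transverse germ gives $(S,S;1)$.
- An invariant germ with $s=1$ gives a pair of letters, which is $(S,S)$ if $c<0$.
- A semi-hyperbolic germ with centre manifold $L$ and $s\ge2$ gives a tangent saddle-node for even $s$, and a node or saddle for odd $s$. These triples are marked, by a product with $(S,S;1)$ or by padding.

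**Set-up for the induction step.** Write
$$\omega=\sum u^rz^j\Big(\gamma_{rj}\frac{dz}z-\beta_{rj}\frac{du}u\Big)$$
and form the Newton polygon of this sum. Blow up the origin, and then corners, to get a chain $L=D_0,D_1,\dots,D_l$. Let $(a_i,b_i)$ be the orders of $(u,z)$ on $D_i$, and put $\alpha_i=a_i/b_i$. Then $0=\alpha_0<\dots<\alpha_l=1$. Blow up enough corners that the $(a_i,b_i)$ include all edge normals in this range.

Substitute $u=\zeta^{a_i}v$, $z=\zeta^{b_i}$. Up to a power of $\zeta$, the form becomes
$$\hat C_i(v)\frac{d\zeta}\zeta-\hat P_i(v)\,dv+O(\zeta).$$
For $i\ge1$, $\hat C_i$ and $\hat P_i$ are polynomials. A point $x\in D_i$ with $v\ne0,\infty$ corresponds to $b_i$ values of $v$. At each of them the substitution is a local chart. Write $s_x$ for the multiplicity of the germ at $x$. If $x$ is real, the induction hypothesis applies to it.

If $b_i$ is odd, the two sides of a real point $x$ lie in opposite half-planes. If $b_i$ is even, they lie in the same half-plane, one in $u<0$ and one in $u>0$. Hence attaching the words of $x$ outside those read at smaller $|v|$ is, up to (G1), a product or a fold respectively. It adds $\kappa_is_x$ to the weight, where $\kappa_i=1$ or $2$. The number $b_i-\kappa_i$ is even and nonnegative.

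Let $s_i$ and $c_i$ be the multiplicity and index computed from $(\hat C_i,\hat P_i)$ at $v=0$. Let $T_i$ be the triple of weight $s_i$ whose words are read at the point $v=0$ of $D_i$ and on the later components. We prove the following by descending induction on $i$:

> $T_i$ is admissible, and it is marked if $D_i$ is non-invariant or $c_i<0$.

For $i=l$ this is the main induction hypothesis. For $i=0$ it is the proposition.

**From $i$ to $i-1$.** The corner $D_{i-1}\cap D_i$ corresponds to one vertex $u^rz^j(\gamma\,dz/z-\beta\,du/u)$. Put
$$h'=\gamma-\beta\alpha_{i-1},\qquad h''=\gamma-\beta\alpha_i .$$
These are not both zero. Near the corner, $\omega$ is a monomial times a logarithmic form whose coefficients at the corner are $b_{i-1}h'$ and $b_ih''$. This gives three facts.

- If $h'\neq0$, then $D_{i-1}$ is invariant, $s_{i-1}=r$, and $c_{i-1}=\beta/(b_{i-1}h')$.
- If $h''\ne0$, then $D_i$ is invariant and $\deg\hat C_i=r$. The sum $c^*$ of the finite residues of $\hat P_i/\hat C_i$ equals $\beta/(b_ih'')$.
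- If $h'h''\le0$, then $\beta\ne0$ and $\beta h'\ge0\ge\beta h''$.

*Suppose $D_i$ is non-invariant.* Then $h''=0$, so $c_{i-1}>0$ and no mark is required. Counting the roots of $v\hat P_i$ gives
$$s_{i-1}=r=s_i+b_i\sum_x(s_x-1).$$
The triple $T_i$ and the triples of the real points $x$ are marked. So $T_{i-1}$ is obtained by (G1), (G3) and padding. The straight case of (G3) is used for odd $b_i$ and the folded case for even $b_i$.

*Suppose $D_i$ is invariant.* Then $\deg\hat C_i=s_i+b_i\sum_xs_x$. Attach the real points to $T_i$, and pad, to get an admissible triple $T^*$ of weight $\deg\hat C_i$. If $c^*<0$, then either $c_i<0$, or a real point has negative index, or a non-real singular point forces padding. In each case $T^*$ is marked. It remains to read the corner.

1. If $h'h''>0$, the corner is a saddle. Then $T_{i-1}=T^*$, and $c_{i-1}$ has the sign of $c^*$.
2. If $h'h''<0$, the corner is a node and $c^*<0<c_{i-1}$. Apply (G3) with $k=0$ to the marked triple $T^*$.
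3. If $h'=0$ and $D_{i-1}$ is non-invariant, then $s_{i-1}=r$ and $c^*<0$. So $T_{i-1}=T^*$ is marked.
4. Otherwise the corner is semi-hyperbolic. Its centre manifold is $D_g$, where $g=i-1$ if $h'=0$ and $g=i$ if $h''=0$.

In case 4, let $e+1\ge2$ be the order of the vector field along $D_g$. The local coordinate on $D_g$ is $v^{\pm b_g}$, so
$$s_{i-1}=\deg\hat C_i+b_ge .$$
Each real half-axis of $D_g$ is bordered by two hyperbolic quadrants or by two parabolic ones. The number of half-axes of the second kind is 1 if $e$ is odd, and 0 or 2 if $e$ is even. Each has the same effect on the words as attaching a point of type $(N,N;1)$ on $D_g$.

So $T_{i-1}$ arises from $T^*$ by (G1), (G2) and padding. If $h'=0$, it is marked because $c^*<0$. If $h''=0$, then $c_{i-1}>0$ and no mark is required. ∎

## 4. Matching levels

An *equivalence* is an analytic change of coordinates that fixes $L$ pointwise and preserves its sides, followed by multiplication by a unit.

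A germ is *$K$-stable* if every form with the same levels $0,\dots,K$ has coprime coefficients and the same type. Equivalences preserve this property.

An invariant germ is *tame* if $P_0/C_0$ has at most a simple pole and $c$ is not a negative rational number.

**Lemma 5.**

(a) Invariant germs with the same multiplicity and the same polar part of $P_0/C_0$ are equivalent modulo $z$. So are non-invariant germs of equal multiplicity.

Let $k\ge1$. An equivalence that leaves the lower levels unchanged can add the following pairs $(\delta C,\delta P)$ to level $k$ of a germ of multiplicity $s\ge1$.

(b) For a tame germ: any pair divisible by $u^s$, any constant multiple of $(0,P_0)$, and any constant multiple of $(C_0'-kP_0,\ P_0')$.

(c) For a non-invariant germ: any pair such that $u^{s-1}$ divides both $\delta C$ and $k\,\delta P+(\delta C)'$.

*Proof.* The change $z\mapsto ze^{g(u)}$ subtracts $g'$ from $P_0/C_0$. Together with multiplication by units, this proves (a).

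Now use $z\mapsto z(1+z^kf(u))$, $u\mapsto u+z^kh(u)$ and the unit $1+z^kg(u)$. They give
$$\delta C=(g+kf)C_0+h(C_0'-kP_0),\qquad \delta P=gP_0-f'C_0+(hP_0)'.$$
This proves (c). With constant $f,g,h$ it also proves the last two assertions of (b).

To obtain $(\delta C,\delta P)=(AC_0,BC_0)$, take $h=0$ and $g=A-kf$. With $R=uP_0/C_0$, we must solve
$$uf'+kRf=RA-uB,\qquad R(0)=c.$$
If $c=0$, division by $u$ gives a regular equation. Otherwise $j+kc\ne0$ for all integers $j\ge0$. So there is a power series solution, and it converges because the singularity is regular. ∎

## 5. Every admissible triple occurs

Theorem 1 follows from Proposition 4 and the next result.

**Proposition 6.** Let $(U,V;s)$ be admissible with $s\ge1$, and put $K=12s^3$.

(a) If the triple is marked, it is realized by a non-invariant $K$-stable germ.

(b) It is realized by a tame $K$-stable germ $\omega$.

(c) For $s\ge2$, the germ in (b) can be chosen with two further properties. If its index is positive, there is a second germ as in (b) with a different positive index. If its index is zero, there is a form $\theta$ with level 0 equal to $(0,u^{s-1})$ such that $\omega+\psi(z)\theta$ is $K$-stable and of the same type for every $\psi=O(z^2)$.

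### 5.1 Placing the atoms

An *atom* is a triple of positive weight given by (G0) or (G3), taken up to (G1). The atoms $(S,S;1)$ and $(\varnothing,\varnothing;2)$ are *free*. Every admissible triple of positive weight is built from atoms by (G1) and (G2). For a marked triple, at least one of the atoms is free.

**Lemma 7.** Let $(U,V;s)$ be built from atoms in this way. There is a composition of blow-ups at real points, with distinct smooth points $x_j$ of $E$ on exceptional components, having the following properties.

1. Each atom $(\varnothing,\varnothing;2)$ corresponds to two conjugate non-real points, for which we put $r_j=1$. Every other atom corresponds to one real point, and $r_j$ is its weight.
2. At $x_j$ there is a local chart $(v,\zeta)$ with
$$u=\varphi_j(\zeta)\pm\zeta^{a_j}v,\qquad z=\pm\zeta^{b_j}.\tag{2}$$
Here $\varphi_j=O(z^2)$ is a polynomial, $a_j\le(2s+1)b_j$, and $\sum r_jb_j=s$.
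3. If the words of each atom are written on the two sides of its point, the boundary reads $(U,V)$.

*Proof.* We compose sign changes of $u,z$ with the charts
$$\text{I}_e:\ (u,z)=(z'(e+u'),\,z'),\qquad \text{II}:\ (u,z)=(z'(1+u'),\,z'^2).$$
The first is a chart on the blow-up of the origin. The second is a chart on the divisor obtained by next blowing up the corner with $L$.

The chart $\text I_0$ reverses the second word. So any symmetry from (G1) needs only sign changes and at most one $\text I_0$. Up to (G1), a product is obtained by placing its inputs at $\text I_0$ and $\text I_1$. A fold is obtained by placing the inner input at $\text I_0$ and the outer one at II. The atom $(\varnothing,\varnothing;2)$ is placed at $\text I_{\pm\sqrt{-1}}$. Finally, we prefix the whole construction by $\text I_0$ twice.

Each chart raises $a_j/b_j$ by at most 1. Only II changes $b_j$, and it doubles it. After trivial steps are deleted, every use of (G2) raises the weight. So a path from an atom to the final triple uses (G2) at most $s-1$ times, and at most $s-2$ times for an atom of weight 2. This gives the bound on $a_j$. ∎

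### 5.2 Gluing

Let $\pi$ be a composition of real blow-ups. Take a finite conjugation-invariant set of smooth points $x_j$ of $E$ on exceptional components, with charts of the form (2) and $\varphi_j(0)=0$. Put
$$f_j(u,z)=\prod_{\pm\zeta^{b_j}=z}(u-\varphi_j(\zeta)).$$
This polynomial defines the image of $\{v=0\}$.

Take real numbers $h$ and $\lambda_j$, with equal $\lambda_j$ at conjugate points. Put
$$\eta_0=h\frac{dz}z+\sum_j\lambda_j\frac{df_j}{f_j},\qquad \Lambda=\sum_j\lambda_jb_j .$$
Let $H_D$ be the residue of $\pi^*\eta_0$ along a component $D$ of $E$. Assume that each $x_j\in D$ is of one of three kinds.

- *Free point:* $H_D>0$, $\lambda_j>0$ and $r_j=1$.
- *Invariant site:* $H_D>0$, and we are given a tame germ $\omega_j$ of multiplicity $r_j\ge1$ and index $-\lambda_j/H_D$.
- *Non-invariant site:* $D$ is one fixed component $D_*$ with $H_{D_*}=0$. Also $\lambda_j=0$, the restriction of $\pi^*\eta_0$ to $D_*$ is nonzero at $x_j$, and the chart is $u=\zeta(e_j+v)$, $z=\pm\zeta^b$. We are given a non-invariant germ $\omega_j$ of multiplicity $r_j+1$.

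Put $F=\prod f_j^{r_j}$ and $s=\sum r_jb_j$. Assume that $a_j\le4sb_j$ and that all the $\omega_j$ are $K'$-stable.

**Lemma 8.** There is a real form $\omega$ with polynomial $C,P$ and with level 0 equal to $(hu^s,-\Lambda u^{s-1})$, having the following property. Suppose $\omega'$ has the same levels as $\omega$ up to $K'+4s^2$, and put $\eta'=\omega'/F$. Then:

1. Away from the $x_j$, the form $\pi^*(\eta'-\eta_0)$ is logarithmic along $E$, with coefficients vanishing on $E$.
2. At a free point, $v\,\pi^*\eta'$ is a nondegenerate saddle.
3. At a site, $v^{r_j}\pi^*\eta'$ is equivalent to $\omega_j$ modulo $\zeta^{K'+1}$.

*Proof.* For each root $\zeta$ of $\pm\zeta^{b_j}=z$, let $v_\zeta$ be the value of $v$ given by (2). A *correction at $x_j$ of order $k/b_j$*, where $k\ge1$, is a form
$$\sum_\zeta\zeta^k\,v_\zeta^{-r_j}\Big(A(v_\zeta)\frac{d\zeta}\zeta-B(v_\zeta)\,dv_\zeta\Big),\tag{3}$$
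where $A,B$ are real polynomials of degree less than $r_j$.

After multiplication by $F$, each summand has coefficients that are polynomial in $(u,\zeta)$ and divisible by $\zeta$. So $F$ times (3) has real polynomial coefficients in $(u,z)$, divisible by $z$. We shall take $\omega=F\eta$, where $\eta$ is $\eta_0$ plus finitely many corrections. Its level 0 is then as stated.

*Size of a correction.* The chart (2) is injective near $x_j$. If $z$ and $v_\zeta$ are small, the point $(u,z)$ lies in that chart, with coordinates $(v_\zeta,\zeta)$. Hence, near any point of $\pi^{-1}(0)$, all the $v_\zeta$ are bounded away from zero. The only exception is $v$ itself at $x_j$.

Extract roots of the local equations of $E$. Each of these nonvanishing $v_\zeta$ then becomes a Laurent monomial times a unit, so $dv_\zeta/v_\zeta$ is logarithmic. Thus (3) is logarithmic along $E$ with coefficients $O(|z|^{k/b_j})$, apart from its principal summand at $x_j$.

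*Choice of the corrections.* By Lemma 5(a), $v^{r_j}\pi^*\eta_0$ is equivalent to $\omega_j$ modulo $\zeta$ at each site. We treat the rational numbers $k/b_j\le K'$ in increasing order. At each order we match the corresponding level at every site where that level is an integer.

A correction of this order changes no lower level at any site. At its own site it adds $(A,B)$ to the current level, modulo $v^{r_j}$. At another site $x_i$ it changes the current level only by multiples of $v^{r_i}$.

Let $(\delta C,\delta P)$ denote the discrepancy at the current level of a site. We proceed in three steps.

- At the invariant sites, choose $A,B$ so that $v^{r_j}$ divides $\delta C$ and $\delta P$.
- At the non-invariant sites, choose $A$ so that $v^{r_j}$ divides $\delta C$.
- At the non-invariant sites, choose $B$ so that $v^{r_j}$ divides $k\,\delta P+(\delta C)'$.

The third step does not alter $\delta C$ at any non-invariant site. Indeed, all the $v_\zeta$ belonging to these sites are affine functions of one another, with constant coefficients. Lemma 5(b),(c) now removes the remaining discrepancies by local equivalences. This proves (1) and (3) for $\omega'=\omega$.

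At a free point the corrections do not change level 0. That level has multiplicity 1 and index $-\lambda_j/H_D<0$, which gives (2).

*Perturbations.* We have $|f_j|=|z|^{a_j}\prod_\zeta|v_\zeta|$ and $\sum r_ja_j\le4s^2$. So $|F|\ge\text{const}\cdot|z|^{4s^2}$ away from the $x_j$, and the same bound holds for $|F/v^{r_j}|$ at $x_j$. Replacing $\omega$ by $\omega'$ therefore changes the coefficients of the forms in (1)–(3) by $O(|z|^{K'+1})$. ∎

Assertion (1) determines the rest of the blown-up picture.

- Other smooth points of a component with $H_D\ne0$ are regular, and that component is invariant.
- A corner with two positive residues is a saddle.
- If $H_D=0$ and the restriction of $\pi^*\eta_0$ to $D$ has no zeros, the foliation is regular and transverse to $D$ outside the sites, corners included.

In the applications below these cases cover all remaining points of $\pi^{-1}(0)$, real or complex. All singularities upstairs are then isolated, so the coefficients of $\omega'$ are coprime. The reading rule gives the type of $\omega'$. In particular $\omega$ is $(K'+4s^2)$-stable.

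### 5.3 Proof of Proposition 6

A principal divisor has zero intersection with each exceptional component $D$. Hence
$$-(D\cdot D)H_D=\sum_{D'\text{ adjacent to }D}H_{D'}+\sum_{x_j\in D}\lambda_j,\qquad H_L=h.\tag{4}$$
The intersection matrix is negative definite, so these equations determine the $H_D$.

We always put $\lambda_j=t>0$ at the free points. At an invariant site of index $c_j\ge0$ we put $\lambda_j=-c_jH_D$. On a connected set of exceptional components, (4) becomes a linear system with matrix
$$-(D\cdot D')+\operatorname{diag}\Big(\sum_{x_j\in D}c_j\Big).$$
This matrix is positive definite and irreducible, and its off-diagonal entries are nonpositive. Therefore **its inverse has positive entries**.

Let $D_1$ be the exceptional component meeting $L$. In each case below, $(u,z)$ has orders $(1,b)$ on $D_1$ with $b=1$ or $2$, and $\varphi_j=O(z^2)$ whenever $\lambda_j\neq0$. So
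$$H_{D_1}=bh+\Lambda.\tag{5}$$

We use induction on $s$. We also prove that every non-free atom of weight $s$ has a tame $12s^3$-stable realization of index $c\ge0$, with $c=0$ only for the saddle-nodes of weight 1.

For $s=1$ we use the following germs, all of which are 1-stable:

- $u\,dz/z-c\,du$, with $c=1$ for the node and $c=-\sqrt2$ for the saddle;
- $u\,dz/z\mp z\,du$ for the saddle-nodes;
- $du$ for part (a).

Now let $s\ge2$. We apply Lemma 8 in three successive stages. Each adds at most $4s^2$ to the order of stability, and $12(s-1)^3+12s^2\le12s^3$.

**Stage A: marked triples.** Apply Lemma 7. There is a free atom, so the non-free atoms have weight less than $s$. Their realizations give invariant sites.

Take $h=0$. The system (4) has a nonzero, nonnegative right side, so $H_D>0$ on every exceptional component. By (5), $\Lambda>0$. Lemma 8 gives a non-invariant germ of multiplicity $s$ and type $(U,V)$. This proves (a).

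**Stage B: atoms from (G3).** Discard the inputs with $j\ge1$ and $s_j=1$, since they have no effect.

In the straight case, let $D_*$ be the first exceptional divisor and put $b=1$. In the folded case, also blow up its corner with $L$, call the new divisor $D_*$, and put $b=2$.

Place the input $(U_0,V_0;s_0)$ at $\text I_0$ by Lemma 7. For $j\ge1$, make the point with chart $u=\zeta(j+v)$, $z=\pm\zeta^b$ a non-invariant site, carrying the germ given by (a). In the straight case take the plus sign. In the folded case choose the sign according to which word is modified.

The exceptional components other than $D_*$ form a connected set. It contains a free point, and exactly one of its components, say $D'$, meets $D_*$. Put $H_{D_*}=0$ and solve (4) on this set. All its residues are positive. Equation (4) for $D_*$ then holds with $h=-H_{D'}\neq0$.

By (5), $\Lambda=-bh\ne0$. In the coordinate $w=u/\zeta$, the restriction of $\pi^*\eta_0$ to $D_*$ is $\Lambda\,dw/w$, which has no zeros. Lemma 8 gives a tame germ of multiplicity $s_0+b\sum_{j\ge1}(s_j-1)=s$ and index $-\Lambda/h=b>0$. By the reading rule it realizes the atom up to (G1), once the inputs are oriented suitably by (G1).

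**Stage C: arbitrary triples.** Apply Lemma 7 and take $h=1$. All residues $H_D$ are positive. Lemma 8 realizes $(U,V;s)$ with index $c=-\Lambda$.

If there is no free atom, then all $\lambda_j\le0$, so $c\ge0$. Otherwise $\Lambda=H_{D_1}-1$ is a nonconstant affine function of $t$, and we choose $t$ to make $c$ irrational. This proves (b).

Suppose $c>0$. Prefix two more charts $\text I_0$; this is allowed because $2s+3\le4s$. Keep the $\lambda_j$ and the old exceptional residues. Give the two new components, and then $L$, the residues $1$, $1+c$, $1+2c$. Equations (4) still hold, and the new index is $c/(1+2c)$.

Suppose $c=0$. Then all atoms are saddle-nodes, whose germs are 1-stable. Adding $\psi(z)\,df_1/f_1$ to $\eta'$, with $\psi=O(z^2)$, changes the germs at the sites only from level 2 on. It also preserves assertion (1) of Lemma 8. So $\theta=-F\,df_1/(b_1f_1)$ has the property required in (c). ∎

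## 6. Proof of Theorem 2

After a rotation, the vertical direction is not a root of $yp_n-xq_n$. Put $u=y/x$, $z=1/x$ and
$$P=z^np(1/z,u/z),\qquad Q=z^nq(1/z,u/z),\qquad C=uP-Q .$$
The foliation is given by $C\,dz/z-P\,du$. The levels $P_k,Q_k$ are arbitrary polynomials of degree at most $n-k$, subject to $\deg P_0=n$.

Thus $C_0$ has degree $n+1$, and its real roots are the pairs of singular points at infinity. The only constraint on level 0 is that $P_0/C_0$ vanishes at infinity and
$$\sum\operatorname{Res}\,P_0/C_0=1.\tag{6}$$

**(a)** By Proposition 4, the multiplicity of the $i$-th real root is at least $\mu_i=\mu(U_i,V_i)$ and has the same parity. Non-real roots come in pairs. This gives (1).

**Level 0 in (b) and (c).** Put $d=n+1-\sigma$. Let $C_0$ have real roots $w_1<\dots<w_m$ of multiplicities $\mu_i$, and $d$ simple non-real roots. Prescribe the polar parts of $P_0/C_0$ as follows.

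| Point | Polar part at $w$ |
|---|---|
| node | $c/(u-w)$, any $c>0$ |
| saddle | $c/(u-w)$, any $c<0$ |
| saddle-node | $0$ |
| tangent saddle-node | $\pm(u-w)^{-2}+c/(u-w)$, any $c$ |
| non-elementary type | that of a model from Proposition 6 |
| non-real root | any nonzero residue, conjugate at conjugate roots |

Under the hypotheses of (b) or (c), the free constants can be chosen to satisfy (6). Nodes, saddles and tangent saddle-nodes are then 0-stable and need no further attention.

Suppose we also match a stable model, to the required level, at every other real root. Then the system has scheme $\Pi$. It also has $\gcd(p,q)=1$. Indeed, a common factor would define a curve meeting the line at infinity at a common root of $C_0$ and $P_0$. There is no non-real such root, and at the real roots $C$ and $P$ are coprime.

**(c)** Suppose $\Pi$ occurs with $\sigma=n+1$ and has no tangent saddle-node. Then all roots are real and simple. By (6) one index is positive, so there is a node.

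Conversely, under the stated conditions there are at most $n$ saddle-nodes. Interpolate $P_1,Q_1$ so that $C_1(w_i)=0$ and $P_1(w_i)=\pm1$ at these points. On the centre manifold, $\dot z=\pm z^2+\cdots$, so either type of saddle-node can be obtained.

**(b)** Call a non-elementary point *resonant at $k$* if the index $c_i$ of its model satisfies $\mu_i=kc_i$. This requires $c_i>0$. In that case Proposition 6(c) offers two different values of $\mu_i/c_i$.

Before fixing level 0, choose these models one at a time, always taking the value used less often so far. Then at most $(m+1)/2$ points are resonant at any given $k$.

By Lemma 5(a), level 0 matches all the models up to equivalence. For $k=1,\dots,12M^3$ we choose $C_k$ and $P_k$ independently, with
$$\deg C_k\le n-k,\qquad \deg P_k\le n-k-1 .$$
Then $Q_k=uP_k-C_k$ has an allowed degree. At each step we replace the models by equivalent ones that agree with our form through level $k$.

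*Level 1.* In each of the three cases of (b), the points that need matching have total multiplicity at most $n-1$. By Hermite interpolation, match $C_1$ and $P_1$ to their models modulo $(u-w_i)^{\mu_i}$. Then apply Lemma 5(b). The saddle-nodes are now finished.

*Level $k\ge2$, first component.* Only non-elementary points remain. Match $C_k$ modulo $(u-w_i)^{\mu_i}$ at the points resonant at $k$, and modulo $(u-w_i)^{\mu_i-1}$ at the others. The number of conditions is at most
$$\sigma-m+\frac{m+1}2=n+1-d-\frac{m-1}2\le n+1-12M^3\le n+1-k,$$
so this is possible.

At a nonresonant point, $C_0'-kP_0$ has order exactly $\mu_i-1$. By the last assertion of Lemma 5(b), we can adjust the model so that $C_k$ matches modulo $(u-w_i)^{\mu_i}$ there too.

*Level $k\ge2$, second component.* Next match $P_k$ modulo $(u-w_i)^{\mu_i-1}$. This imposes at most $\sigma-m\le n-k$ conditions. One coefficient remains at each point.

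If $c_i\ne0$, then $P_0$ has order $\mu_i-1$, and we add a multiple of $(0,P_0)$ to the model by Lemma 5(b). If $c_i=0$, we add to the model a multiple of $z^k\theta$ from Proposition 6(c), transported by the equivalences made so far.

Both components now match modulo $(u-w_i)^{\mu_i}$, and Lemma 5(b) completes the step. Set all levels above $12M^3$ equal to zero. The models are $12M^3$-stable, so the system has scheme $\Pi$.

Finally, $m+d\ge\sigma/M+d\ge(n+1)/M$. So $n\ge24M^4$ implies $m+d>24M^3$. ∎

## 7. Proof of Theorem 3

Let $A_s$ be the number of admissible triples of weight $s$.

**Lemma 9.** We have $A_1=4$, $A_2=28$, $A_3=143$ and $A_4\ge289$. For $s\ge4$ we have $A_s\le1600\cdot7^{s-4}$.

*Proof.* Let $\mathcal W_s$ be the set of reduced words whose length is at most $s$ and congruent to $s$ modulo 2. For $s=1,2,3,4$ it has $2,5,9,17$ elements. By $(*)$, rules (G0)–(G2) give exactly $\mathcal W_s^2$. This gives $A_1=4$ and $A_4\ge289$.

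In weight 2, (G3) gives $\{NN,NSSN\}^2$. Three of these pairs are new, so $A_2=28$.

For weight 3, put $\mathcal C=\{NNN,NSSNN,NNSSN\}$. The admissible pairs form the union of $\mathcal W_3^2$ and the squares of three sets:

- $\mathcal C\cup\{NNS,SNN,NSSNS,SNSSN\}$, from products of a pair of letters with a (G3) triple of weight 2;
- $\mathcal C\cup\{N,NSSNSSN\}$, from (G3) with two inputs of weight 2, or one folded input of weight 2;
- $\mathcal C\cup\{N,NSSSN\}$, from (G3) with one input of weight 3.

Counting new pairs in this order gives $A_3=81+40+13+9=143$.

For the upper bound, let $t_{XY}(W)$ be the number of pairs of equal adjacent letters in $XWY$, where $X,Y$ are letters. It is unchanged by the relation $NSN=N$. Say that $\tilde W$ *dominates* $W$ if $t_{XY}(W)\le t_{XY}(\tilde W)$ for all $X,Y$. Domination is compatible with concatenation and reversal.

*Claim.* Each word $W$ of an admissible triple of weight $s$ is dominated by a word $\tilde W$, not necessarily reduced, such that:

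- its length is at most $s$ and congruent to $s$ modulo 2;
- $\tilde W=W$, or $\tilde W$ contains $N$;
- $\tilde W\ne N^s$ if the triple is marked.

The claim is clear for (G0), and it is preserved by (G1) and (G2). For a marked triple it implies $t_{NN}(W)\le s-1$. Hence a word produced by (G3) has at most $s-1$ pairs of equal adjacent letters. It begins and ends with $N$, so $N^s$ dominates it. This proves the claim.

It follows that $W=S^s$ or $t:=t_{SS}(W)\le s-1$. Also $t\equiv s-1\pmod 2$.

Now $t$ is the number of hyperbolic and elliptic sectors. Given their sequence, the only choices are whether to put a parabolic sector between two hyperbolic ones, or between a hyperbolic one and $L$. So there is one reduced word with $t=0$. For $t\ge1$ there are
$$\begin{pmatrix}2&1\end{pmatrix}\begin{pmatrix}2&1\\1&1\end{pmatrix}^{t-1}\begin{pmatrix}2\\1\end{pmatrix}=\Phi_{2t+3},$$
where $\Phi_j$ are the Fibonacci numbers, with $\Phi_1=\Phi_2=1$.

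Summing over $t$ and adding the word $S^s$ gives $\Phi_{s+1}\Phi_{s+2}$ words. Hence $A_s\le(\Phi_{s+1}\Phi_{s+2})^2$. This bound equals 1600 for $s=4$, and from then on its successive ratios are at most $(21/8)^2<7$. ∎

**The constant $\rho$.** By padding, $A_s$ counts the types with $\mu\le s$ and $\mu\equiv s\pmod2$. Therefore
$$G(x):=\sum_{(U,V)}x^{\mu(U,V)}=(1-x^2)\sum_{s\ge1}A_sx^s ,$$
and this series converges for $|x|<1/7$. Lemma 9 gives
$$G(1/11)\le\frac{120}{121}\cdot\frac{1335}{1331}<1,\qquad G(1/9)\ge\frac{80}{81}\cdot\frac{6760}{6561}>1 .$$
So $G(1/\rho)=1$ for a unique $\rho\in(9,11)$. The tail bound makes $\rho$ computable to any accuracy.

**Counting sequences.** Choose independent random types $\tau_1,\tau_2,\dots$ with $\Pr(\tau)=\rho^{-\mu(\tau)}$. Since $\rho>7$, the variable $\mu$ has exponential tails. Let $\bar\mu$ be its mean.

Every finite sequence of types with $\sigma=k$ has probability $\rho^{-k}$. Since $\mu$ takes the value 1, the discrete renewal theorem [Fe, Ch. XIII] applies. It shows that the number of such sequences is asymptotic to $\rho^k/\bar\mu$.

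Fix $\varepsilon>0$. By Chernoff's bound, all but an exponentially small proportion of these sequences have a length $m$ with $|m\bar\mu/k-1|<\varepsilon$.

**Removing symmetries.** Schemes with $m$ pairs are the orbits of a dihedral group of order $4m$ acting on sequences of length $m$.

The half-turn fixes a random sequence with probability $\Pr(U=V)^m$. For $m\ge3$, any other nontrivial element permutes the $m$ positions with at most two fixed points. In a sequence fixed by it, at least $(m-2)/2$ entries are determined by the others. So it fixes a random sequence with probability at most $\rho^{-(m-2)/2}$.

Thus the sequences with a nontrivial stabilizer form an exponentially small proportion. The number of schemes with $\sigma=k$ is therefore asymptotic to
$$\frac{\rho^k}{\bar\mu}\cdot\frac{\bar\mu}{4k}=\frac{\rho^k}{4k}.$$
Summing over $k=n+1,n-1,\dots$ shows that the number of schemes satisfying (1) is asymptotic to
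$$\frac{\rho^{\,n+1}}{4n(1-\rho^{-2})}=\frac{\rho^{\,n+3}}{4(\rho^2-1)n}.$$

**Almost all of them occur.** The schemes with $\sigma<n/2$ form an exponentially small proportion. So do those without a node or without a saddle, since each of these types has probability $1/\rho$. By the exponential tail of $\mu$, those with $24M^4>n$ form a proportion $O(\exp(-\delta n^{1/4}))$.

All the remaining schemes satisfying (1) occur in degree $n$, by Theorem 2(b). No scheme violating (1) occurs, by Theorem 2(a). ∎
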